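\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\gen}[1]{k\langle #1\rangle}

\title{Multiplicative invariants of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $k$ be a field of characteristic not $2$, let $n\geq 3$, and let $M$ be a lattice between the root lattice and the weight lattice of type $\mathsf A_{n-1}$. If the index of the root lattice in $M$ is not divisible by $4$, we show that the field of multiplicative invariants $k(M)^{\Alt_n}$ is rational. When $4\nmid n$ this covers every such lattice, and we prove more generally that the monic polynomials of degree $n$ with given non-zero constant term and given discriminant class are parametrized by a rational variety. As an application, we solve the Noether Problem for the commutator subgroup of the reflection group $G(m,1,n)$ whenever $4\nmid\gcd(m,n)$.
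\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $G$ be a finite group, and let $M$ be a $G$-lattice. Then $G$ acts on the fraction field $k(M)$ of the group algebra $k[M]$. The multiplicative Noether Problem asks whether $k(M)^G$ is rational, that is, purely transcendental over $k$. We study it for the alternating group $\Alt_n\subset\Sym_n$ and the lattices attached to the root system $\mathsf A_{n-1}$. We first review what is known in the linear and in the multiplicative setting.

\subsection*{The linear Noether Problem}
The rationality of $k(x_1,\dots,x_n)^{\Alt_n}$ is classical for $n\leq 4$, and was proved by Maeda \cite{Maeda} for $n=5$. Building on a construction of Mestre \cite{Mestre}, Plans \cite{Plans} reduced the stable form of the problem for odd $n$ to the one for $n-1$, in characteristic zero. Scavia \cite{Scavia} obtained stable rationality for $n=6,7$ over fields of characteristic zero in which $2$ and $-3$ are squares. Finally, rationality for all $n$ and all $k$ was established in the recent preprint \cite{Alt}.

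\subsection*{Multiplicative invariants}
We refer to \cite[Chapter 9]{Lorenz} for a survey of the multiplicative problem. Saltman \cite{Saltman} showed that its answer can be negative over $\mathbb C$. The answer is affirmative for:
\begin{enumerate}
\item[--] lattices of rank at most $3$, by work of Hajja and Kang \cite{HK} completed by Hoshi and Rikuna \cite{HR};
\item[--] groups generated by reflections, by a theorem of Farkas \cite{Farkas}.
\end{enumerate}

Let $M_1:=\{a\in\Z^n:\sum a_i=0\}$ be the root lattice of type $\mathsf A_{n-1}$. For a positive divisor $r$ of $n$, set
\[
M_r:=M_1+\Z\cdot\tfrac1r(1-n,1,\dots,1).
\]
This is an $\Sym_n$-lattice containing $M_1$ with index $r$. The $M_r$ are precisely the lattices between $M_1$ and the weight lattice $M_n$. The latter is the character lattice of the torus $x_1\cdots x_n=1$.

The theorem of Farkas applies to $k(M_r)^{\Sym_n}$, but $\Alt_n$ contains no reflections. The field $k(M_1)^{\Alt_n}$ is the function field of $\mathbb P^{n-1}/\Alt_n$, so the case $r=1$ is the projective form of the linear problem. The usual way of reducing a multiplicative problem to a linear one is to prove that the associated non-split torus is stably rational. For $M_n$ this is the norm one torus of a degree $n$ extension with Galois group $\Alt_n$, and by a theorem of Endo \cite{Endo} it is never stably rational when $n\geq 6$. We know of no earlier result on the rationality of $k(M_n)^{\Alt_n}$ in this range.

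\subsection*{Alternating groups}
Our main result is the following.

\begin{thm}\label{mainthm}
Let $k$ be a field of characteristic not $2$, let $n\geq 3$, and let $r$ be a positive divisor of $n$ such that $4\nmid r$. Then $k(M_r)^{\Alt_n}$ is rational over $k$.
\end{thm}

Thus, if $4\nmid n$, the problem has an affirmative answer for all the lattices $M_r$, including the weight lattice. The theorem says nothing when $4\mid r$. Apart from $n=4$, which is covered by \cite{HK,HR}, we leave that case open.

For the weight lattice we can also treat twisted forms. Given $c,d\in k^\times$, let $P_n(c,d)$ be the affine $k$-scheme of pairs $(f,y)$, where $f$ is a monic polynomial of degree $n$ and
\[
(-1)^nf(0)=c,\qquad \on{Disc}(f)=dy^2.
\]
The function field of $P_n(1,1)$ is $k(M_n)^{\Alt_n}$.

\begin{thm}\label{twisted}
Let $k$ be a field of characteristic not $2$, and let $n\geq 3$ be such that $4\nmid n$. Then $P_n(c,d)$ is a $k$-rational variety for all $c,d\in k^\times$.
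\end{thm}

To prove both theorems, we find independent generators of the field of symmetric functions in which the discriminant and the product $x_1\cdots x_n$ take a simple form \emph{at the same time}. There are two steps.

In the first step we diagonalize the matrix with off-diagonal entries $x_i/(x_i-x_j)$. This is a Lax matrix of the trigonometric Calogero--Moser system, with all momenta equal to zero. The rank one identity that it satisfies comes from the work of Kazhdan, Kostant and Sternberg \cite{KKS}, and the resulting passage to a Cauchy matrix is Ruijsenaars' duality \cite{Ruijsenaars}. The locus of zero momenta appears, under the name of turning points, in work of Krichever and Zabrodin \cite{KZ}. This step recovers the theorem of \cite{Alt} in characteristic not $2$, and we claim no novelty for what concerns the discriminant alone. It also suffices for odd $n$, where the constant term is linear in one of the new variables, much as in Mestre's pencils \cite{Mestre}.

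For even $n$ there is no such variable. The constant term then involves a norm from an algebra of degree $n/2$, and a factor coming from the Cauchy determinant. In the second step we absorb this factor into the norm, which is possible because its square is a norm. We then separate the norm from the discriminant by rational interpolation.

\subsection*{Applications}
For positive integers $m,p,n$ with $p\mid m$, let $G^+(m,p,n)$ be the semi-direct product of $\Alt_n$ with the diagonal group scheme
\[
\{(\zeta_1,\dots,\zeta_n)\in\mu_m^n:(\zeta_1\cdots\zeta_n)^{m/p}=1\}.
\]
It acts on $\A^n_k$ by monomial matrices. Over $\mathbb C$ it has index $2$ in the reflection group $G(m,p,n)$. Moreover $G^+(m,m,n)=G(m,m,n)\cap\on{SL}_n$ is the commutator subgroup of $G(m,1,n)$.

\begin{cor}\label{monomial}
Let $k$ be a field of characteristic not $2$. If $n\geq 3$ and $4\nmid\gcd(p,n)$, then $\A^n_k/G^+(m,p,n)$ is $k$-rational.
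\end{cor}

From Theorem \ref{twisted} we deduce a Grunwald-type statement in which both a norm and the discriminant are prescribed.

\begin{cor}\label{grunwald}
Let $k$ be a number field, let $n\geq 3$ with $4\nmid n$, and let $c,d\in k^\times$. Let $S$ be a finite set of places of $k$. For each $v\in S$, let $E_v$ be an \'etale $k_v$-algebra of degree $n$ and discriminant class $d$, such that $c$ is a norm from $E_v$.

Then there is a field extension $E/k$ of degree $n$ and discriminant class $d$, such that $c$ is a norm from $E$ and $E\otimes_kk_v\cong E_v$ for all $v\in S$. One may choose $E$ so that the group of its Galois closure contains $\Alt_n$.
\end{cor}

\section{Spectral coordinates}\label{spectral}

From now on $k$ has characteristic not $2$. In this section $n\geq 3$ and $\ell:=\lfloor n/2\rfloor$. We set
\[
L:=k(x_1,\dots,x_n),\quad K:=L^{\Sym_n},\quad s:=x_1\cdots x_n,\quad \Delta:=\prod_{i<j}(x_i-x_j)^2.
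\]
If $f_1,f_2,\dots$ are polynomials in one variable over an extension of $k$, we write $\gen{f_1,f_2,\dots}$ for the field generated over $k$ by their coefficients. When counting the coefficients of a monic polynomial, we omit the leading one.

An element of the fraction field $F$ of a $\Z$-graded domain is \emph{homogeneous} if it is a quotient of homogeneous elements, and its degree is defined in the obvious way. The homogeneous elements of degree $0$ form a subfield $F_0$. This applies to $L$ and $K$, with $\deg x_i=1$.

\begin{lem}\label{degreezero}
Let $F'\subseteq F_0$ be a subfield such that $F=F'(b)$, where $b\neq 0$ is homogeneous of degree $1$. Then $F'=F_0$.
\end{lem}

\begin{proof}
The powers of $b$ have distinct degrees, so $b$ is transcendental over $F_0$. On the other hand, $b$ is algebraic over every subfield of $F'(b)$ that strictly contains $F'$.
\end{proof}

Let $I$ be the identity matrix of size $n$, let $e$ be the column vector $(1,\dots,1)^t$, and put $J:=ee^t$. Define $n\times n$ matrices $X$ and $Y$ over $L$ by
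\[
X:=\on{diag}(x_1,\dots,x_n),\qquad Y_{ii}:=0,\qquad Y_{ij}:=\frac{x_i}{x_i-x_j}\quad(i\neq j).
\]
We have
\begin{equation}\label{basic}
X^{-1}YX=-Y^t=Y+I-J,
\end{equation}
since all three matrices have zero diagonal and off-diagonal entries $x_j/(x_i-x_j)$. Permuting the variables conjugates $X$ and $Y$ by the same permutation matrix. The entries of $Y$ have degree $0$, and hence $\chi(t):=\det(tI-Y)$ belongs to $K_0[t]$.

By (\ref{basic}), $\chi(-t)=(-1)^n\chi(t)$. We may therefore write
\[
\chi(t)=t^{n-2\ell}g(t^2),
\]
where $g\in K_0[z]$ is monic of degree $\ell$.

\begin{lem}\label{eigenvalues}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{eig1} The matrix $Y$ has $n$ distinct eigenvalues, and no two of them differ by $1$.
\item\label{eig2} The polynomial $g$ is separable, and $g(0)g(1/4)\neq 0$. If $n$ is odd, then also $g(1)\neq 0$.
\item\label{eig3} We have $g(1/4)\in\Delta\cdot K^{\times 2}$.
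\end{enumerate}
\end{lem}

\begin{proof}
\ref{eig1} Let $\tau$, the $b_i$ and the $c_i$ be independent variables. Embed $L$ in the field that they generate by setting
\[
x_{2i-1}=c_i,\qquad x_{2i}=c_i(1-\tau/b_i)\qquad(1\leq i\leq\ell),
\]
and $x_n=c_{\ell+1}$ if $n$ is odd. Then $Y_{2i-1,2i}=b_i/\tau$ and $Y_{2i,2i-1}=1-b_i/\tau$, while all other entries of $Y$ are regular at $\tau=0$. Thus $\tau Y$ is regular at $\tau=0$. Its value there is block diagonal, with blocks $\left(\begin{smallmatrix}0&b_i\\-b_i&0\end{smallmatrix}\right)$ and, if $n$ is odd, one zero block of size $1$. This matrix has $n$ distinct eigenvalues. Extend the $\tau$-adic valuation to an algebraic closure. Then the eigenvalues of $Y$ are distinct and their differences have negative valuation, which proves the claim.

\ref{eig2} A multiple root of $g$, or the root $0$, would give a multiple root of $\chi$. If $g(1/4)=0$, then $\pm1/2$ are eigenvalues of $Y$. If $n$ is odd and $g(1)=0$, then $0$ and $1$ are eigenvalues of $Y$. Each possibility contradicts \ref{eig1}.

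\ref{eig3} The matrix $Z:=Y-Y^t$ is alternating, and $Z+J=I+2Y$ by (\ref{basic}). Since the spectrum of $Y$ is stable under negation,
\[
4^\ell g(1/4)=2^n\chi(1/2)=\det(Z+ee^t)=\det\begin{pmatrix}Z&e\\-e^t&1\end{pmatrix}
=\det Z+\det\begin{pmatrix}Z&e\\-e^t&0\end{pmatrix}.
\]
Of the last two matrices, the one of odd size has determinant zero. Hence $4^\ell g(1/4)=\pi^2$, where $\pi$ is the Pfaffian of the other one. A permutation $\sigma$ of the variables acts on that matrix by permuting its first $n$ rows and columns, so $\sigma(\pi)=\on{sgn}(\sigma)\pi$. Therefore $\pi/\prod_{i<j}(x_i-x_j)$ lies in $K$, and it is non-zero by \ref{eig2}.
\end{proof}

Let $z_1,\dots,z_\ell$ be the roots of $g$ in an algebraic closure of $L$. For a polynomial $f$ we put $N(f):=\prod_{i=1}^\ell f(z_i)$. We also define
\[
\phi(z,z'):=\frac{(z-z')^2}{(z-z')^2-2(z+z')+1},\qquad \Pi:=\prod_{i<j}\phi(z_i,z_j).
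\]
Note that
\begin{equation}\label{phi}
\phi(\lambda^2,\mu^2)=\frac{(\lambda-\mu)^2}{(\lambda-\mu)^2-1}\cdot\frac{(\lambda+\mu)^2}{(\lambda+\mu)^2-1}.
\end{equation}
By Lemma \ref{eigenvalues}, the element $\phi(z_i,z_j)$ is thus defined and non-zero for $i\neq j$. Being symmetric in the $z_i$, the product $\Pi$ lies in $\gen{g}^\times$.

\begin{prop}\label{coordinates}
There is a polynomial $\rho\in K[z]$ of degree less than $n-\ell$, whose coefficients are homogeneous of degree $1$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{coord1} We have $K=\gen{g,\rho}$. In particular, the $n$ coefficients of $g$ and $\rho$ are algebraically independent over $k$.
\item\label{coord2} If $n$ is even, then
\[
s=N(\rho)^2\,\Pi^2\,\frac{g(0)}{g(1/4)}.
\]
\item\label{coord3} If $n$ is odd, then
\[
s=\rho(0)\,N(\rho)^2\,\Pi^2\,\frac{g(0)^3}{g(1/4)\,g(1)^2}.
\]
\end{enumerate}
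\end{prop}

\begin{proof}
Let $\Lambda$ be the set of eigenvalues of $Y$. For $\lambda\in\Lambda$, let $Q_\lambda$ be the corresponding spectral projector, and set $\rho_\lambda:=\on{tr}(XQ_\lambda)$. Since $\lambda$ is a simple eigenvalue, $Q_\lambda=\on{adj}(\lambda I-Y)/\chi'(\lambda)$. Hence
\[
\rho_\lambda=\theta(\lambda)/\chi'(\lambda),\qquad\text{where }\theta(t):=\on{tr}\bigl(X\on{adj}(tI-Y)\bigr).
\]
The coefficients of $\theta$ lie in $K$ and are homogeneous of degree $1$, and $\chi'$ is invertible in $K_0[t]/(\chi)$. So the unique polynomial $\tilde\rho$ of degree less than $n$ with $\tilde\rho(\lambda)=\rho_\lambda$ for all $\lambda\in\Lambda$ also has coefficients in $K$, homogeneous of degree $1$.

By (\ref{basic}) we have $X^{-1}Q_\lambda X=Q_{-\lambda}^t$. As $X$ is symmetric,
\[
\rho_{-\lambda}=\on{tr}(Q_{-\lambda}^tX)=\on{tr}(X^{-1}Q_\lambda X^2)=\rho_\lambda.
\]
By uniqueness $\tilde\rho$ is even, and we define $\rho$ by $\tilde\rho(t)=\rho(t^2)$. Its degree is at most $\lfloor(n-1)/2\rfloor=n-\ell-1$.

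Next, (\ref{basic}) gives $X+XY-YX=XJ$, and the right-hand side has rank one. Let $(\xi_{\lambda\mu})_{\lambda,\mu\in\Lambda}$ be the matrix of $X$ in a basis of eigenvectors of $Y$. Then there are scalars $v_\lambda$ and $w_\mu$ such that
\[
(1+\mu-\lambda)\,\xi_{\lambda\mu}=v_\lambda w_\mu.
\]
In particular $v_\lambda w_\lambda=\xi_{\lambda\lambda}=\rho_\lambda$. By Lemma \ref{eigenvalues}\ref{eig1} we may form the Cauchy matrix $C:=\bigl((1+\mu-\lambda)^{-1}\bigr)_{\lambda,\mu\in\Lambda}$, and $X$ is similar to $\on{diag}(v_\lambda)\,C\on{diag}(w_\lambda)$. Moving the last factor to the front does not change the characteristic polynomial, so
\begin{equation}\label{charpoly}
\prod_{i=1}^n(T-x_i)=\det\bigl(TI-\on{diag}(\rho(\lambda^2))\,C\bigr).
\end{equation}

\ref{coord1} The right-hand side of (\ref{charpoly}) has coefficients in the splitting field of the separable polynomial $\chi$ over $\gen{g,\rho}$. An element of the Galois group permutes $\Lambda$, hence conjugates $\on{diag}(\rho(\lambda^2))\,C$ by a permutation matrix. Therefore the elementary symmetric functions of the $x_i$ lie in $\gen{g,\rho}$, and $K=\gen{g,\rho}$. The independence follows because $K$ has transcendence degree $n$.

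\ref{coord2}, \ref{coord3} By (\ref{charpoly}) and Cauchy's determinant formula,
\[
s=\prod_{\lambda\in\Lambda}\rho(\lambda^2)\prod_{\{\lambda,\mu\}}\frac{(\lambda-\mu)^2}{(\lambda-\mu)^2-1},
\]
where the second product runs over the two-element subsets of $\Lambda$. The first product is $N(\rho)^2$ if $n$ is even, and $\rho(0)N(\rho)^2$ if $n$ is odd.

To compute the second, write $z_i=\lambda_i^2$. The subsets $\{\lambda_i,-\lambda_i\}$ contribute $\prod_i z_i/(z_i-1/4)=g(0)/g(1/4)$. For $i<j$, the four subsets $\{\pm\lambda_i,\pm\lambda_j\}$ contribute $\phi(z_i,z_j)^2$, by (\ref{phi}). If $n$ is odd, the remaining subsets $\{0,\pm\lambda_i\}$ contribute $\prod_i z_i^2/(z_i-1)^2=g(0)^2/g(1)^2$.
\end{proof}

The next lemma will let us remove $\Pi$ from these formulas, up to powers.

\begin{lem}\label{squarenorm}
There is a polynomial $\psi$ with coefficients in $\gen{g}$, coprime to $g$, such that $N(\psi)=\Pi^2$.
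\end{lem}

\begin{proof}
Let $\psi$ be the polynomial of degree less than $\ell$ such that $\psi(z_i)=\prod_{j\neq i}\phi(z_i,z_j)$ for all $i$. These conditions are permuted by the Galois group of $g$ over $\gen{g}$, so $\psi$ has coefficients in $\gen{g}$. The values $\psi(z_i)$ are non-zero, and their product is $\Pi^2$ because $\phi$ is symmetric.
\end{proof}

\section{Norms and rational interpolation}\label{interpolation}

In Proposition \ref{coordinates}\ref{coord2}, the three quantities $g(0)$, $g(1/4)$ and $N(\rho)$ all depend on $g$. We now change variables so that, up to powers, the last one no longer involves the first two. The tools are Cauchy's rational interpolation and the symmetry of the resultant. As before, $N(f)$ denotes the product of the values of $f$ at the roots of $g$.

\begin{prop}\label{separate}
Let $\ell\geq 2$, and let $q$ be an odd positive divisor of $\ell$. Let $g$ be a monic polynomial of degree $\ell$ and $\rho$ a polynomial of degree less than $\ell$, whose $2\ell$ coefficients are algebraically independent over $k$. Set $F:=\gen{g,\rho}$, and give degree $0$ to the coefficients of $g$ and degree $1$ to those of $\rho$.

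Then there is a subfield $E\subseteq F_0$, rational over $k$ of transcendence degree $2\ell-3$, such that
\[
F_0=E\bigl(g(0),g(1/4)\bigr)\qquad\text{and}\qquad N(\rho)\in E^\times\cdot F^{\times q}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{degreezero}, the field $F_0$ is generated by the coefficients of $g$ and the ratios of the coefficients of $\rho$. If $\ell=2$ then $q=1$, and we take for $E$ the field generated by the ratio of the two coefficients of $\rho$. Assume from now on that $\ell\geq 3$, and set
\[
a:=\lfloor\ell/2\rfloor,\qquad a':=\ell-1-a\geq 1.
\]

\smallskip
\emph{Step 1: writing $\rho$ as a fraction.} It is convenient to start from the other end. Let $g$, $A$, $B$ be monic polynomials of degrees $\ell$, $a$, $a'$, and let $b$ be a scalar, such that $b$ and all the coefficients form $2\ell$ independent variables. Define $\rho$ by
\begin{equation}\label{fraction}
B\rho\equiv bA\pmod g,\qquad\deg\rho<\ell.
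\end{equation}
Consider the pairs of polynomials $(A^*,B^*)$ with $\deg A^*\leq a$, $\deg B^*\leq a'$ and $B^*\rho\equiv A^*\pmod g$. They are the solutions of a linear system over $\gen{g,\rho}$. For any such pair, $A^*B-bAB^*$ is divisible by $g$ and has degree less than $\ell$, so it is zero. Since $A$ and $B$ are coprime, $(A^*,B^*)$ is a scalar multiple of $(bA,B)$.

The solution space is thus a line, and $(bA,B)$ is its only point for which $B^*$ is monic. It follows that $\gen{g,\rho}=\gen{g,A,B}(b)$. Hence the $2\ell$ coefficients of $g$ and $\rho$ are algebraically independent, and we may identify this pair $(g,\rho)$ with the one in the statement.

By (\ref{fraction}), the polynomial $\rho/b$ has coefficients in $\gen{g,A,B}$, so $F_0\subseteq\gen{g,A,B}$. Both fields have transcendence degree $2\ell-1$, and $F$ is purely transcendental over $F_0$. Therefore $F_0=\gen{g,A,B}$.

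\smallskip
\emph{Step 2: partial fractions.} The polynomials $A$ and $B$ are coprime, and $\deg AB=\ell-1$. So the assignment
\[
(w,U,V)\longmapsto(z+w)AB+UB+VA,\qquad\deg U<a,\quad\deg V<a',
\]
is an affine isomorphism, defined over $\gen{A,B}$, onto the space of monic polynomials of degree $\ell$. Let $(w,U,V)$ correspond to $g$. Then $w$ and the coefficients of $U$ and $V$ are independent generators of $F_0$ over $\gen{A,B}$. Write $U=\mu A_1$ and $V=\nu B_1$, with $A_1$ and $B_1$ monic of degrees $a-1$ and $a'-1$. We obtain
\begin{equation}\label{partial}
\frac{g}{AB}=z+w+\mu\frac{A_1}{A}+\nu\frac{B_1}{B}.
\end{equation}
The field $E_1:=\gen{A,B,A_1,B_1}$ is rational over $k$ of transcendence degree $2\ell-4$, and $F_0=E_1(w,\mu,\nu)$ with $w,\mu,\nu$ independent over $E_1$. Define
\[
E:=\begin{cases}E_1(\mu/\nu)&\text{if $\ell$ is odd,}\\ E_1(\nu)&\text{if $\ell$ is even.}\end{cases}
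\]
It is rational over $k$ of transcendence degree $2\ell-3$.

\smallskip
\emph{Step 3: the two values of $g$.} Let $E':=E(g(0),g(1/4))$. Evaluating (\ref{partial}) at $1/4$ and at $0$ and subtracting, we see that $E'$ contains $\alpha\mu+\beta\nu$, where
\[
\alpha:=\frac{A_1(1/4)}{A(1/4)}-\frac{A_1(0)}{A(0)}\in E_1,\qquad
\beta:=\frac{B_1(1/4)}{B(1/4)}-\frac{B_1(0)}{B(0)}\in E_1.
\]
View $\alpha$ as a rational function of the variable $A(0)$. The elements $A_1(0)$ and $A(1/4)-A(0)$ are non-zero and do not involve this variable. Hence $\alpha$ has a pole at $A(0)=0$, and in particular $\alpha\neq 0$.

If $\ell$ is even, then $\nu\in E'$, and so $\mu\in E'$. If $\ell$ is odd, then $\alpha\mu/\nu+\beta$ is a non-zero element of $E$, so $\nu\in E'$ and then $\mu\in E'$. In both cases, evaluating (\ref{partial}) at $0$ shows that $w\in E'$. Thus $E'=F_0$.

\smallskip
\emph{Step 4: the norm.} By (\ref{partial}) we have $g\equiv\mu A_1B\pmod A$ and $g\equiv\nu B_1A\pmod B$. Using (\ref{fraction}) and the symmetry of the resultant, we get
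\[
N(\rho)=b^\ell\,\frac{N(A)}{N(B)}=\pm\, b^\ell\,\frac{\prod_{A(z)=0}g(z)}{\prod_{B(z)=0}g(z)}=\eta\, b^\ell\mu^a\nu^{-a'}
\]
for some $\eta\in E_1^\times$. If $\ell$ is odd, then $a'=a$ and
\[
N(\rho)=\eta(\mu/\nu)^a\cdot b^\ell.
\]
If $\ell$ is even, then $a'=a-1$, the odd number $q$ divides $a=\ell/2$, and
\[
N(\rho)=\eta\nu\cdot(b^2\mu/\nu)^a.
\]
In both cases $N(\rho)\in E^\times\cdot F^{\times q}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We return to the notation of Section \ref{spectral}. All the results stated in the Introduction will follow from the next proposition.

\begin{prop}\label{key}
Let $n\geq 3$, and let $r$ be a positive divisor of $n$ with $4\nmid r$. Then there exist algebraically independent elements $u_1,\dots,u_{n-1}$ of $K_0$, and homogeneous elements $h_1,h_2\in K^\times$, such that
\[
K_0=k(u_1,\dots,u_{n-1}),\qquad\Delta=u_1h_1^2,\qquad s=u_2h_2^r.
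\]
\end{prop}

\begin{proof}
The field $K_0$ has transcendence degree $n-1$, so any $n-1$ generators are independent. Factors of homogeneous polynomials are homogeneous, so $h_1$ and $h_2$ are automatically homogeneous. We always take $u_1:=g(1/4)$, and then $h_1$ exists by Lemma \ref{eigenvalues}\ref{eig3}.

Assume first that $n$ is odd. Write $\rho=\bar\rho+\kappa g$, with $\kappa\in K$ and $\deg\bar\rho<\ell$. The coefficients of $\bar\rho$ are homogeneous of degree $1$, and $K=\gen{g,\bar\rho}(\kappa)$ by Proposition \ref{coordinates}\ref{coord1}. Since $N(\rho)=N(\bar\rho)$, Proposition \ref{coordinates}\ref{coord3} gives
\[
s=\bigl(\bar\rho(0)+\kappa g(0)\bigr)\,\omega,\qquad\omega\in\gen{g,\bar\rho}^\times.
\]
As $g(0)\neq 0$, we deduce that $K=\gen{g,\bar\rho}(s)$.

Let $b:=\bar\rho(0)$. It is one of $n$ generators of $K$, so it is non-zero. By Lemma \ref{degreezero}, the field $K_0$ is generated by the $\ell$ coefficients of $g$, the $\ell-1$ coefficients of $\bar\rho/b$ in positive degree, and $u_2:=s/b^n$. These are $n-1$ elements, and among them we may replace $g(0)$ by $u_1$. We conclude by taking $h_2:=b^{n/r}$.

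Assume now that $n=2\ell$ is even, so that $\ell\geq 2$. Let $q$ be the largest odd divisor of $\ell$. The assumptions on $r$ imply that $r\mid 2q$. Let $\psi$ be as in Lemma \ref{squarenorm}, and define $\rho'$ by
\[
\rho'\equiv\rho\,\psi^{(q+1)/2}\pmod g,\qquad\deg\rho'<\ell.
\]
The coefficients of $\rho'$ are obtained from those of $\rho$ by an invertible linear transformation over $\gen{g}$. Hence they are homogeneous of degree $1$, and $K=\gen{g,\rho'}$. Moreover $N(\rho')=N(\rho)\Pi^{q+1}$, so Proposition \ref{coordinates}\ref{coord2} becomes
\begin{equation}\label{absorbed}
s\,\Pi^{2q}=N(\rho')^2\,\frac{g(0)}{g(1/4)}.
\end{equation}

Apply Proposition \ref{separate} to the pair $(g,\rho')$. By Lemma \ref{degreezero}, the field called $F_0$ there is $K_0$. We obtain a subfield $E=k(u_3,\dots,u_{n-1})$ such that $K_0=E(g(0),g(1/4))$, and elements $\varepsilon\in E^\times$ and $h\in K^\times$ such that $N(\rho')=\varepsilon h^q$. Set
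\[
u_2:=\varepsilon^2\,\frac{g(0)}{g(1/4)}.
\]
Then $K_0=E(u_1,u_2)$. By (\ref{absorbed}) we have $s=u_2(h/\Pi)^{2q}$, and we take $h_2:=(h/\Pi)^{2q/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Adjoin to $L$ an element $y$ with $y^r=s$, and let $\Sym_n$ fix $y$. Sending a vector to the corresponding monomial identifies $k(M_1)$ with $L_0$, and $k(M_r)$ with $L_0(y/x_1^{n/r})$, compatibly with the action of $\Sym_n$.

Let $u_i$, $h_1$, $h_2$ be as in Proposition \ref{key}, and set
\[
v_1:=h_1^{-1}\prod_{i<j}(x_i-x_j),\qquad v_2:=y/h_2.
\]
Then $v_1^2=u_1$ and $v_2^r=u_2$. The element $v_1$ lies in $L_0$ and transforms by the sign character, so $L_0^{\Alt_n}=K_0(v_1)$. Since $h_2$ has degree $n/r$, we have $k(M_r)=L_0(v_2)$. This field has a basis over $L_0$ consisting of powers of $v_2$, which are invariant. Therefore
\[
k(M_r)^{\Alt_n}=K_0(v_1,v_2)=k(v_1,v_2,u_3,\dots,u_{n-1}).
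\]
This field has transcendence degree $n-1$ over $k$, so it is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Let $e_1,\dots,e_n$ be the elementary symmetric functions of the $x_i$, so that $e_n=s$. Consider the ring
\[
R:=k[e_1,\dots,e_n,s^{-1}][t,y]/(ct^n-s,\ dy^2-\Delta),
\]
graded by $\deg e_i=i$, $\deg t=1$ and $\deg y=\binom n2$. The element $t$ is a unit of degree $1$. Hence $R=R_0[t,t^{-1}]$, and $R_0\cong R/(t-1)$ is the coordinate ring of $P_n(c,d)$.

Apply Proposition \ref{key} with $r=n$. Then $h_2$ has degree $1$, so $K=k(u_1,\dots,u_{n-1},h_2)$. The ring $R$ is free over $k[e_1,\dots,e_n,s^{-1}]$, so it embeds in its localization
\[
K[t,y]/(ct^n-s,\ dy^2-\Delta)=K[v_1,v_2]/(dv_1^2-u_1,\ cv_2^n-u_2),
\]
where $v_1:=y/h_1$ and $v_2:=t/h_2$. The right-hand side is the rational function field $k(v_1,v_2,u_3,\dots,u_{n-1},h_2)$. Thus $R$ is a domain with this fraction field. All the listed generators except $h_2$ have degree $0$. By Lemma \ref{degreezero}, the fraction field of $R_0$ is $k(v_1,v_2,u_3,\dots,u_{n-1})$.
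\end{proof}

We turn to the two applications.

\begin{proof}[Proof of Corollary \ref{monomial}]
Let $t_1,\dots,t_n$ be the coordinates of $\A^n_k$. The field of invariants of the diagonal subgroup of $G^+(m,p,n)$ is generated by the monomials $x_i:=t_i^m$ and $y:=(t_1\cdots t_n)^{m/p}$, and $y^p=s$. So the function field of the quotient is $L(y)^{\Alt_n}$.

Put $r:=\gcd(p,n)$ and $b:=x_1+\dots+x_n$, so that $L=L_0(b)$. The element $\gamma:=y^{p/r}/b^{n/r}$ is invariant. Since $y^{p/r}$ is an $r$-th root of $s$, we have $L_0(\gamma)=k(M_r)$, as in the proof of Theorem \ref{mainthm}. Choose integers $i,j$ with $ip/r+jn/r=1$, and set $w:=b^iy^j$. Then $w$ is invariant, and
\[
w^{p/r}=\gamma^jb,\qquad w^{n/r}=\gamma^{-i}y.
\]
Hence $L(y)=k(M_r)(w)$, with $w$ transcendental over $k(M_r)$. It follows that $L(y)^{\Alt_n}=k(M_r)^{\Alt_n}(w)$, which is rational by Theorem \ref{mainthm}.
\end{proof}

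\begin{proof}[Proof of Corollary \ref{grunwald}]
We use the following form of Hilbert's irreducibility theorem; see \cite[Chapter 3]{Serre}. If $P$ is a smooth rational variety over the number field $k$ and $\Omega\subset P(k)$ is a thin set, then $P(k)\setminus\Omega$ is dense in $\prod_{v\in S}P(k_v)$.

Let $P\subset P_n(c,d)$ be the open subset where $y\neq 0$. It is smooth, and it is rational by Theorem \ref{twisted}. Over an algebraic closure of $k$, it is the quotient by $\Alt_n$ of the irreducible variety of $n$-tuples of distinct elements with product $c$. So the Galois group of the polynomial $f$ at the generic point of $P$ contains $\Alt_n$. The same is then true at all $k$-points of $P$ outside a thin set $\Omega$.

Let $v\in S$. The elements of $E_v$ of norm $c$ are the $k_v$-points of a trivial torsor under a torus, so they are Zariski dense in it. Hence one of them generates $E_v$. Its characteristic polynomial $f_v$ has discriminant in $d\,k_v^{\times 2}$, and so gives a point of $P(k_v)$.

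Choose $(f,y)\in P(k)\setminus\Omega$ close to these points, and set $E:=k[T]/(f)$. The Galois group of $f$ contains $\Alt_n$, so $E$ is a field. Its discriminant class is $d$, and the class of $T$ has norm $c$. The isomorphism class of $k_v[T]/(f)$ is locally constant on the space of separable monic polynomials of degree $n$. Therefore $E\otimes_kk_v\cong E_v$ for all $v\in S$, once the approximation is close enough.
\end{proof}

The assumption $4\nmid r$ enters through the oddness of $q$, which is used twice: to absorb $\Pi$ in (\ref{absorbed}), and in Step 4 of the proof of Proposition \ref{separate}. We end with the case that our method does not reach.

\begin{question}
Let $n\geq 8$, and let $r$ be a divisor of $n$ such that $4\mid r$. Is $\mathbb C(M_r)^{\Alt_n}$ rational, or at least stably rational, over $\mathbb C$?
\end{question}

\end{document}
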